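\documentclass{amsart}
\usepackage{amssymb}
\title[Multizeta values and motives of least rank]{Multizeta values for $\mathbb{F}_q[t]$: motives of least rank and relations over periods of smaller rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\pp}{\tilde{\pi}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\ord}{ord}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}

\begin{document}

\begin{abstract}
Anderson and Thakur attached a $t$-motive of rank $r+1$ to each multizeta value of depth $r$. For every $q$ and every index we find the least rank of a $t$-motive having the value as a period, and we attain it over $\FF_q[t]$. We also determine all algebraic relations among the values of depth $r$ over the field generated by the periods of all $t$-motives of rank at most $r$.
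\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Thakur's multizeta value $\zeta(s_1,\dots,s_r)$ is the sum of $a_1^{-s_1}\cdots a_r^{-s_r}$ over monic polynomials in $\FF_q[t]$ of strictly decreasing degrees \cite[5.10]{T1}. Anderson and Thakur \cite{AT2} showed that, up to known factors, it occurs in the inverse of the period matrix of a mixed Carlitz-Tate $t$-motive of rank $r+1$. To place it in a period matrix itself they used tensor products, which gave rank $7$ in depth two.

Much of the later theory rests on their construction. Chang \cite{C2} proved that values of different weights are linearly independent. Chang, Papanikolas and Yu \cite{CPY} gave an algorithm deciding whether a value is Eulerian. Mishiba \cite{M} proved the algebraic independence of the values occurring in one such motive, when no $s_i$ is divisible by $q-1$ and no ratio of two entries is a power of the characteristic. Bases for the spaces of given weight were found in \cite{CCM, IKLNP}, and Lai \cite{L} has given a polynomial basis of the multizeta algebra. All these results compare multizeta values with one another. Here we compare them with the periods of arbitrary $t$-motives, in order to find the sharp form of the period interpretation.

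There are two main results, both valid for every $q$.
(i) Let $\PP_r$ be the field generated by the periods of all $t$-motives of rank at most $r$. Over $\PP_r$, the algebraic relations among values of depth $r$ are generated by three families: a value with an entry divisible by $q-1$ lies in $\PP_r$, the sum over the shuffles of two indices lies in $\PP_r$, and $\zeta(ps)=\zeta(s)^p$. We give an explicit transcendence basis (Theorem \ref{thm:relations}). This decides when rank $r+1$ is needed even if all tensor constructions are allowed. The case $r=1$ is the theorem of Chang and Yu \cite{CY}.
(ii) The least rank of a single $t$-motive having $\zeta(s_1,\dots,s_r)$ as a period is
$$1+\#\{j:\ (s_j,\dots,s_r)\notin\EE\},$$
where $\EE$ is the explicit list in \ref{sss:list}. This rank is attained by a mixed Carlitz-Tate $t$-motive over $\FF_q[t]$, with the value in the period matrix itself (Theorem \ref{thm:rank}). In particular the rank $r+1$ of \cite{AT2} is least possible exactly when $q-1$ does not divide $s_r$.

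For (i) we evaluate commutators and their $p$-power powers in the Galois groups of Papanikolas \cite{P}. The model is the way a motivic multiple zeta value is studied through its leading word in the work of Goncharov and Brown. For (ii) we must find all linear relations among the entries in the last row of the matrix of \cite{AT2}. As in \cite{CPY}, we lift a relation by the criterion of \cite{ABP}. We then view power sums as functions of $t^{q^d}$, following \cite{AT1, T1}, and count zeros of these functions and of their derivatives, in the manner of the Mason-Stothers theorem.

\section{Multizeta values and their truncations}

\subsection{Notation}
$$\begin{array}{rcl}
q&=&\mbox{a power of the prime $p$}\\
T,\ \tilde t&=&\mbox{independent variables, with $t=-\tilde t^{\,q-1}$}\\
A,\ K&=&\FF_q[t],\ \FF_q(t)\\
\CC_\infty&=&\mbox{completed algebraic closure of $\FF_q((1/\tilde t))$}\\
\Kb&=&\mbox{algebraic closure of $K$ in $\CC_\infty$}\\
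\TT,\ \LL&=&\mbox{Tate algebra of $|T|\le 1$ over $\CC_\infty$, and its fraction field}\\
\ell_d&=&\prod_{i=1}^d(t-t^{q^i}),\ \mbox{with $1/\ell_d=0$ for $d<0$}\\
\mbox{even, odd}&=&\mbox{divisible, not divisible by $q-1$}\\
\propto&=&\mbox{equal up to a nonzero constant factor}
\end{array}$$
A power of $p$ always has exponent $\ge0$.

\subsection{Multizeta values}

\subsubsection{}
An \emph{index} is a tuple $s=(s_1,\dots,s_r)$ of positive integers. Its depth is $r$, its weight is $w(s)=\sum s_i$, and its \emph{tails} are the $r$ indices $(s_j,\dots,s_r)$. We write $cs=(cs_1,\dots,cs_r)$. Let $S_d(a)$ be the sum of the $(-a)$-th powers of the monic polynomials of degree $d$. Put
$$S_{<d}(s)=\sum_{d>d_1>\dots>d_r\ge0}S_{d_1}(s_1)\cdots S_{d_r}(s_r),\qquad \zeta(s)=\lim_{d\to\infty}S_{<d}(s),$$
both being $1$ for the empty index.

\subsubsection{}
The twist $f^{(n)}$ of a series in $T$ is obtained by raising its coefficients to the power $q^n$. The entire function $\Omega=\tilde t^{-q}\prod_{i\ge1}(1-T/t^{q^i})$ satisfies $\Omega^{(-1)}=(T-t)\Omega$. With $\pp=1/\Omega(t)$, this gives $\Omega^{(d)}(t)=1/(\pp\ell_d)$ for $d\ge-1$. An index is \emph{Eulerian} if $\zeta(s)\in K\pp^{w(s)}$. By Carlitz, $(a)$ is Eulerian for even $a$.

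\subsubsection{Known results}\label{sss:known}
We use the following.

(a) $|S_{d+1}(a)|<|S_d(a)|$ for all $a\ge1$ and $d\ge0$ \cite[Thm.~4 and its proof]{T3}. Hence $|S_{<d}(s)|=|\zeta(s)|\neq0$ for $d\ge r$.

(b) Multizeta values of distinct weights, weight $0$ included, are linearly independent over $\Kb$ \cite{C2}.

(c) The numbers $\pp$ and $\zeta(a)$, for $a$ odd and prime to $p$, are algebraically independent over $\Kb$ \cite{CY}.

\subsection{Truncated zeta values as analytic functions}

\subsubsection{}\label{sss:V}
Let $\HH$ be the ring of power series in $Y$ over $\CC_\infty$ converging for $|Y|<1$. Put
$$Y_d=t^{-q^d}\quad(d\in\ZZ),\qquad \sigma f(Y)=f(Y^q),\qquad \Theta(Y)=\prod_{j\ge0}(1-tY^{q^j}).$$
An element of $\HH$ is determined by its values at $Y_d$ for large $d$. The function $\Theta$ has a zero of order $q^j$ at $Y_{-j}$ for each $j\ge0$, and no others. The formula for $\Omega^{(d-1)}(t)$ reads
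\begin{equation}\label{eq:ell}
1/\ell_{d-1}=\pp\,\tilde t^{-q^d}\,\Theta(Y_d)\qquad(d\ge0).
\end{equation}
For even $w>0$ let
$$V_w=\{\pp^w\Theta^wg:\ g\in K[Y],\ \deg g\le w/(q-1)\}.$$
Then $V_aV_b\subset V_{a+b}$. By \eqref{eq:ell}, the sequences $(G(Y_d))_{d\ge0}$ with $G\in V_w$ are exactly the sequences $h(t^{q^d})/\ell_{d-1}^w$ with $h\in K[X]$ and $\deg h\le w/(q-1)$.

\subsubsection{}
For $n\ge1$ and $k,d\ge0$ put $B_{n,k}(d)=\ell_{d+n-1}/\ell_{d-k-1}^{q^{n+k}}$. Directly from the definition of $\ell_d$,
\begin{equation}\label{eq:B}
B_{n,k}(d+1)-B_{n,k}(d)=(t-t^{q^{n+k}})\,\ell_{d+n-1}/\ell_{d-k}^{q^{n+k}}.
\end{equation}
Put
$$\beta_k=\frac{\pp^{q^k-1}}{\ell_k}\,\frac{\Theta(Y)^{q^k}}{\Theta(Y^{q^k})},\qquad \lambda(x)=\sum_{k\ge0}\beta_kx^{q^k}.$$
Then $\beta_0=1$. For $k\ge1$, $\beta_k$ lies in $V_{q^k-1}$, is a series in $Y^{q^k}$, and has $\beta_k(Y_d)=B_{k,0}(d)/\ell_k$. In particular $\beta_k(Y_1)=1$.

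Let $\lambda_d$ be $\lambda$ evaluated at $Y=Y_d$. Let $\epsilon_d(z)=z\prod(1-z/a)$, the product being over nonzero $a\in A$ of degree $<d$. Carlitz's recursion is $\epsilon_{d+1}=\epsilon_d-\ell_d^{1-q}\epsilon_d^q$, while \eqref{eq:B} gives $\lambda_{d+1}(x-\ell_d^{1-q}x^q)=\lambda_d(x)$. By induction, $\lambda_d$ is the compositional inverse of $\epsilon_d$.

\subsubsection{}
For an $\FF_q$-linear series $\varphi(x)=x+\cdots$, let $\langle\varphi\rangle_a$ be the constant term of the Laurent series $\varphi(x)^{-a}$. It is a polynomial over $\FF_p$ in the coefficients of $\varphi$. It is isobaric of weight $a$ if the coefficient of $x^{q^k}$ is given weight $q^k-1$, so it vanishes for odd $a$. If $\psi$ is the compositional inverse of $\varphi$, then substituting $z=\varphi(x)$ in a residue gives
\begin{equation}\label{eq:Lagrange}
\frac1{\psi(z)}=\frac1z+\sum_{a>0}\langle\varphi\rangle_az^{a-1}.
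\end{equation}
For even $a>0$ put
$$E_a=\langle\lambda\rangle_a\in V_a,\qquad \Delta_a=\sigma E_a-E_a.$$
Both are series in $Y^q$. We have $E_{pa}=E_a^p$ and $E_{q^n-1}=\beta_n$. Since $1/\epsilon_d$ is the logarithmic derivative of $\epsilon_d$, formula \eqref{eq:Lagrange} gives, as in \cite{T2},
$$E_a(Y_d)=S_{<d}(a),\qquad \Delta_a(Y_d)=S_d(a)\qquad(d\ge0).$$

\subsection{A list of indices}

\subsubsection{}\label{sss:list}
Let $\EE$ consist of the indices $(a)$ with $a$ even, and of the indices $cs$ with $c$ a power of $p$ and $s$ of one of the following types:
\begin{itemize}
\item[(A)] $(q^n-1,\,(q-1)q^n,\,\dots,\,(q-1)q^{n+k-1})$ with $n,k\ge1$;
\item[(B)] $((q-1)q^{n-1},\ q^{n+1}-1-(q-1)q^{n-1})$ with $n\ge2$, where we put $k=1$;
\item[(C)] $(q-1,\,(q-1)^2)$;
\item[(D)] for $q=2$ only: $(1,3)$, $(3,5)$, $(1,2,5)$, and also $(1,1,2,\dots,2^k)$ and $(1,3,4,\dots,2^{k+1})$ with $k\ge1$.
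\end{itemize}
This list comes from Lara Rodr\'iguez and Thakur \cite{LRT} and \cite[6.2]{CPY}. All its members are known to be Eulerian \cite{LRT, Ch}.

\subsubsection{}\label{sss:inspect}
By inspection, $\EE$ contains the tails of its members. Also, if $(s_1,\dots,s_m)\in\EE$ and $j<m$, then $s_j=N_j(1-q^{-n_j})$, where $n_j\ge1$ and $N_j$ is a power of $p$ with $q^{m-j}N_j>s_m$. Then $E_{s_j}$ is the $(N_j/q^{n_j})$-th power of $\beta_{n_j}$, so it is a series in $Y^{N_j}$.

\subsubsection{}
For $s$ of type (A) or (B) we have
\begin{equation}\label{eq:AB}
S_{<d}(s)\propto B_{n,k}(d).
\end{equation}
Both sides vanish at $d=0$, so we compare differences, using \eqref{eq:B}. In type (A), $S_d(s_1)\propto\ell_{d+n-1}/\ell_d^{q^n}$, and $S_{<d}(s_2,\dots)\propto B_{1,k-1}(d)^{q^n}$ by induction on $k$. In type (B), $S_d(s_1)=\ell_d^{-s_1}$, and $E_{s_2}=\beta_n\beta_1^{s_1}$ by the product formula recalled in \cite[\S5]{LRT}. In both cases the product is proportional to the right side of \eqref{eq:B}.

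\section{Period interpretation}

\subsection{Motives and periods}\label{ss:motives}
By a \emph{$t$-motive of rank $n$} we mean a pair $M=(\Phi,\Psi)$ with
$$\Phi\in\mathrm{Mat}_n(\Kb[T]),\quad \det\Phi\in\Kb^\times(T-t)^i,\quad \Psi\in\mathrm{GL}_n(\TT),\quad \Psi^{(-1)}=\Phi\Psi$$
for some $i\ge0$. This includes all rigid analytically trivial dual $t$-motives of \cite{ABP}, and the motives of \cite{AT2}. The entries of $\Psi$ are entire \cite[Prop.~3.1.3]{ABP}. Whenever $(T-t)^j\Phi^{-1}$ has polynomial entries, the transposes of $(T-t)^j\Phi^{-1}$ and $\Omega^j\Psi^{-1}$ form another $t$-motive, a \emph{twisted dual} of $M$. In particular $\Psi(t)$ is invertible.

The \emph{period matrix} of $M$ is $\Psi(t)^{-1}$. We let $\PP_n$ be the field generated over $\Kb$ by the entries of the period matrices of all $t$-motives of rank at most $n$. Thus $\PP_1=\Kb(\pp)$. We call $M$ \emph{mixed Carlitz-Tate over $A$} if $\Phi$ is triangular over $A[T]$ with powers of $T-t$ on the diagonal.

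\subsection{Admissible sequences}\label{ss:admissible}
We say that a sequence $(f(d))_{d\ge0}$ has \emph{weight $a$} if
$$f(d)=h(t^{q^d})/\ell_d^a,\qquad h\in K[X^q],\quad \deg h\le aq/(q-1).$$
It is \emph{admissible} if moreover $h\ne0$ and the inequality is strict. Weights add under multiplication, and a nonzero product is admissible if one factor is. There are two sources of examples.

(a) $S_d(a)$ is admissible of weight $a$. Indeed $\Gamma_aS_d(a)=H_{a-1}^{(d)}(t)/\ell_d^a$, where $\Gamma_a\in A$ is the Carlitz gamma value and the Anderson-Thakur polynomial $H_{a-1}\in\FF_q[t^q,T]$ has $t$-degree less than $aq/(q-1)$. See \cite[3.7]{AT1} and \cite[2.4]{AT2}.

(b) If $G\in V_w$ is a series in $Y^q$, then $G(Y_d)$ has weight $w$. This follows from \eqref{eq:ell}, because $G/(\pp\,\sigma\Theta)^w$ lies in $K[Y^q]$ and has degree at most $wq/(q-1)$. In particular $S_{<d}(a)$ has weight $a$ for even $a$.

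\subsection{Iterated sums as periods}

\subsubsection{}\label{sss:construction}
The construction of \cite[2.5]{AT2} applies to any admissible sequences $f_1,\dots,f_e$, of weights $a_1,\dots,a_e$ say. Put
$$Z(f_1,\dots,f_e)=\sum_{d_1>\dots>d_e\ge0}f_1(d_1)\cdots f_e(d_e),\qquad w_j=a_j+\dots+a_e.$$
After scaling $f_j$ by an element of $K^\times$, we have $f_j(d)=\pp^{a_j}(Q_j\Omega^{a_j})^{(d)}(t)$ with $Q_j\in\FF_q[t^q,T]$, and $Q_j\Omega^{a_j}$ has Gauss norm less than $1$. Let $Q$ be the matrix of size $e+1$ with ones on the diagonal, $Q_1,\dots,Q_e$ just below it, and zeros elsewhere. Let $L$ be lower triangular unipotent, with
$$L_{ik}=\sum_{d_k>\dots>d_{i-1}\ge0}\ \prod_{j=k}^{i-1}(Q_j\Omega^{a_j})^{(d_j)}\qquad(i>k).$$
Then
\begin{equation}\label{eq:L}
L_{j+1,k}=L_{j+1,k}^{(1)}+Q_j\Omega^{a_j}L_{jk}^{(1)}.
\end{equation}
Hence $\Phi=Q^{(-1)}\mathrm{diag}((T-t)^{w_j})$ and $\Psi=\mathrm{diag}(\Omega^{w_j})L$ form a mixed Carlitz-Tate $t$-motive over $A$ of rank $e+1$, and
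\begin{equation}\label{eq:Psi}
\Psi_{ik}(t)=Z(f_k,\dots,f_{i-1})/\pp^{w_k}\qquad(i\ge k).
\end{equation}
The choice $Q_j=H_{s_j-1}$ gives the motive $M_s$ of \cite{AT2}.

\subsubsection{}\label{sss:dual}
The matrix $(T-t)^{w_1}\Phi^{-1}$ has entries in $A[T]$. The corresponding twisted dual is again mixed Carlitz-Tate over $A$. Its period matrix is the transpose of $\pp^{w_1}\Psi(t)$, so it has $Z(f_1,\dots,f_e)$ itself as an entry. Related inversions underlie the $t$-modules of \cite{CM, GN}.

\subsubsection{Degenerate values}\label{sss:degenerate}
A degenerate multizeta value in the sense of \cite{AT2} is a sum of $S_{d_1}(s_1)\cdots S_{d_r}(s_r)$ in which the $d_i$ are constant on prescribed consecutive blocks and decrease strictly from block to block. The product over a block is admissible. So a value with $e$ blocks is a period in rank $e+1$, up to $K^\times$, and no inseparable extension of $A$ is needed.

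\section{Relations over the periods of smaller rank}

\subsection{Three families of relations}\label{ss:three}
Fix $r\ge1$. The values of depth $r$ satisfy the following relations.
\begin{itemize}
\item[(E)] $\zeta(s)\in\PP_r$ if some $s_i$ is even.
\item[(S)] If $u,v$ are nonempty indices whose depths add up to $r$, then the sum of $\zeta(s)$ over the shuffles $s$ of $u$ and $v$, counted with multiplicity, lies in $\PP_r$.
\item[(F)] $\zeta(ps)=\zeta(s)^p$.
\end{itemize}

Relation (F) is clear. For (S), sort the terms of $\zeta(u)\zeta(v)\in\PP_r$ by the relative order of the $r$ degrees, as in \cite[3.7]{AT2}. Distinct degrees give the sum over shuffles. The other terms are degenerate values with fewer than $r$ blocks, and these lie in $\PP_r$.

For (E) we may assume $r\ge2$. Given $d_{i-1}>d_{i+1}$, the sum over $d_i$ equals
$$S_{<d_{i-1}}(s_i)-\bigl(S_{<d_{i+1}}(s_i)+S_{d_{i+1}}(s_i)\bigr).$$
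Here the first term is read as $\zeta(s_i)\in K\pp^{s_i}$ if $i=1$, and the second is omitted if $i=r$. By \ref{ss:admissible}, each nonconstant term can be absorbed into a neighbouring admissible factor. We are left with iterated sums of $r-1$ admissible sequences, which lie in $\PP_r$.

\subsection{Words}\label{ss:words}
View indices with odd entries as words in the ordered alphabet of odd positive integers. Pair them with the monomials of the free associative algebra on symbols $X_a$, over a field of characteristic $p$. The span of the shuffle products of pairs of nonempty words is the orthogonal complement of the space of primitive elements. By the Poincar\'e-Birkhoff-Witt theorem, the primitive elements are spanned by the $p^k$-th powers, $k\ge0$, of any homogeneous basis of the free Lie algebra. They are stable under reversal of words.

The standard bracketing of a Lyndon word has that word as its least term \cite[Thm.~5.1]{Re}. It follows that the words formed by repeating a Lyndon word $p^k$ times are a basis modulo shuffle products; compare \cite{Ra}. Call such a word \emph{basic} if its letters are not all divisible by $p$. Then the words $p^js$, with $s$ basic and $j\ge0$, form a basis modulo shuffle products.

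\subsection{Galois groups}\label{ss:Galois}
For $x\in\LL$ write $x_1=x\otimes1$ and $x_2=1\otimes x$ in $\LL\otimes_{\Kb(T)}\LL$. The Galois group $\GG_M$ of $M=(\Phi,\Psi)$ is the smallest closed subscheme of $\mathrm{GL}_n$ over $\FF_q(T)$ that contains the point $\Psi_1^{-1}\Psi_2$. It is a smooth algebraic group, the projections $\GG_{M\oplus M'}\to\GG_M$ are surjective, and
$$\dim\GG_M=\mathrm{tr.deg}_{\Kb}\,\Kb(\Psi(t)).$$
See \cite[\S4 and Thm.~5.2.2]{P}, and \cite[Thm.~1.2]{C1} for the comparison of transcendence degrees under our hypotheses. We identify $\GG_M$ with its group of points over an algebraic closure $\Bbbk$ of $\FF_q(T)$.

\subsection{Independence of the basic values}

\subsubsection{}
Let $\Sigma$ be a finite set of basic words of length $r$. Let $M_0$ be a finite direct sum of $t$-motives, each of rank at most $r$. We show that the $\zeta(s)$, $s\in\Sigma$, are algebraically independent over the field of periods of $M_0$. For $r=1$ this is \ref{sss:known}(c), so let $r\ge2$.

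Let $I$ be the set of prime-to-$p$ parts of the letters occurring in $\Sigma$. Let $M_1$ be the direct sum of the Carlitz motive $(T-t,\Omega)$ and the $M_{(a)}$, $a\in I$. We enlarge $M_0$ so that its summands include those of $M_1$, and also $M_u$ for every proper consecutive subword $u$ of a word of $\Sigma$. Put $M=M_0\oplus\bigoplus_{s\in\Sigma}M_s$. By \eqref{eq:Psi}, the field of periods of $M$ is generated over that of $M_0$ by the $\zeta(s)$. So it suffices to show that the kernel of $\GG_M\to\GG_{M_0}$ has dimension at least $\#\Sigma$.

\subsubsection{}
Let $\Gamma_a(T)$ be $\Gamma_a$ with $t$ replaced by $T$, and put
$$\Lambda_a=\frac1{\Gamma_a(T)}\sum_{d\ge0}(H_{a-1}\Omega^a)^{(d)},\qquad \omega=\Omega_2/\Omega_1,\qquad \chi_a=(\Lambda_a)_2-\omega^a(\Lambda_a)_1.$$
Since $S_d(pa)=S_d(a)^p$ for all $d$, we have $H_{pa-1}/\Gamma_{pa}(T)=(H_{a-1}/\Gamma_a(T))^p$. Therefore $\chi_{pa}=\chi_a^p$.

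The block of $\Psi_1^{-1}\Psi_2$ belonging to $M_s$ is lower triangular, with diagonal entries $\omega^{w_j}$ and entries $\omega^{w_{j+1}}\Gamma_{s_j}(T)\chi_{s_j}$ in position $(j+1,j)$. Polynomial identities over $\FF_q(T)$ among these entries hold on $\GG_M$. So we may regard $\omega$ and the $\chi_a$, for $a\in\bigcup_jp^jI$, as functions on $\GG_M$, read off from the block $M_1$, and the same description holds for every element of $\GG_M$.

The functions $\omega$ and $\chi_a$, $a\in I$, embed $\GG_{M_1}$ in a semidirect product $\Bbbk^\times\ltimes\Bbbk^I$. By \ref{sss:known}(c) the dimensions agree, so the embedding is onto. Let $\UU$ be the unipotent radical of $\GG_M$. A surjection of algebraic groups maps unipotent radical onto unipotent radical \cite[14.11]{B}. Hence $\omega=1$ on $\UU$, and $(\chi_a)_{a\in I}$ maps $\UU$ onto $\Bbbk^I$. In particular the functions $\chi_{p^ja}=\chi_a^{p^j}$, for $a\in I$ and $j\ge0$, are linearly independent on $\UU$.

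\subsubsection{}
Let $J$ be the augmentation ideal of the group ring $\FF_p[\UU]$. As $\UU$ is unipotent, $J^r$ acts as zero on every summand of $M_0$, and $J^{r+1}$ acts as zero on $M_s$. On $M_s$, the product $(g_r-1)\cdots(g_1-1)$ is zero outside the lower left corner. Its corner entry, divided by $\prod\Gamma_{s_i}(T)$, is $\chi_{s_1}(g_1)\cdots\chi_{s_r}(g_r)$.

Write $r=mp^k$ in any way, and let $h$ be the iterated commutator of elements $g_1,\dots,g_m$ of $\UU$. Then $h-1\equiv[g_1-1,\dots,g_m-1]$ modulo $J^{m+1}$. Hence
$$h^{p^k}-1=(h-1)^{p^k}\equiv[g_1-1,\dots,g_m-1]^{p^k}\pmod{J^{r+1}}.$$
So $h^{p^k}$ is trivial on $M_0$, and on each $M_s$ it differs from the identity only in the corner. Let $x_s$ be this corner entry, divided as above. Put $\chi(g)=\sum_a\chi_a(g)X_a$. Then $x_s^{p^j}$ is the coefficient of the reverse of the word $p^js$ in
\begin{equation}\label{eq:Lie}
[\chi(g_1),\dots,\chi(g_m)]^{p^k}.
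\end{equation}

\subsubsection{}
The elements $h^{p^k}$ generate a subgroup of the kernel of $\GG_M\to\GG_{M_0}$. The coordinates $x_s$ identify its closure with a closed subgroup of $\Bbbk^\Sigma$. If this subgroup were proper, a nonzero additive polynomial $\sum c_{s,j}x_s^{p^j}$ would vanish on it \cite[\S20]{H}. The combination of words $\sum c_{s,j}\,(p^js)$, reversed, would then be orthogonal to all the elements \eqref{eq:Lie}.

Discard the letters that do not occur in this combination. By the linear independence of the $\chi_a$, the $\chi(g)$ span the space of linear forms in the remaining $X_a$. So the elements \eqref{eq:Lie}, for all $(m,k)$, span the primitive elements of degree $r$. Thus $\sum c_{s,j}\,(p^js)$ is a combination of shuffle products, contrary to \ref{ss:words}. This proves the independence.

\subsubsection{}
By \ref{ss:words}, the relations (E), (S), (F) express every value of depth $r$ as an element of $\PP_r$ plus an additive polynomial in the basic values. We have therefore obtained our first result.

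\begin{Theorem}\label{thm:relations}
For every $r\ge1$, the $\PP_r$-algebra generated by the multizeta values of depth $r$ is the polynomial ring on the $\zeta(s)$ with $s$ a basic word of length $r$. All algebraic relations over $\PP_r$ among the values of depth $r$ are generated by \textup{(E)}, \textup{(S)} and \textup{(F)}.

In particular, $\zeta(s_1,\dots,s_r)$ lies in $\PP_r$ if some $s_i$ is even, or if $s$ is an $\FF_p$-linear combination of shuffle products of nonempty words. In every other case it is transcendental over $\PP_r$.
\end{Theorem}

\subsubsection{Remarks}
(i) Suppose that all $s_i$ are odd and that $s_1$ occurs only once in $s$. Then $s$ has coefficient $1$ in the left-normed bracket $[X_{s_1},\dots,X_{s_r}]$, so $\zeta(s)$ is transcendental over $\PP_r$.

(ii) For odd $a$, the value $\zeta(a,\dots,a)$ of depth $r$ is transcendental over $\PP_r$ exactly when $r$ is a power of $p$. For $q=2$ there are no odd integers, and all values of depth $r$ lie in $\PP_r$.

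\section{Zeros of truncated sums}

A polynomial in periods of small rank need not be a period of a single motive of small rank. To find the least rank we need finer information on the functions $E_a$. In this section $a$ and $b$ are even and positive.

\subsection{Counting zeros}

\subsubsection{}
For nonzero $f\in\HH$, let $\|f\|_d$ be the supremum norm on the disc $|Y|\le|Y_d|$. Counting with multiplicity, put
\begin{align*}
n_d(f)&=\mbox{number of zeros in $|Y|\le|Y_d|$},\\
\rho(f)&=\mbox{number of zeros in $|Y-Y_0|<|Y_0|$},\\
o_d(f)&=q^d\ord_{Y_d}f.
\end{align*}
Then $o_d(\sigma f)=o_{d+1}(f)$ and $o_d(f)\le q^dn_d(f)$. If $f(Y_dy)$ is scaled to have norm $1$, it reduces to a polynomial in $y$ of degree $n_d(f)$. For $d=0$ this polynomial vanishes to order $\rho(f)$ at $y=1$. We write $f\approx_dg$ if $\|f-g\|_d<\|g\|_d$.

\subsubsection{}\label{sss:tele}
Suppose $\sigma G-G=f\ne0$ in $\HH$. Then $f(0)=0$, so $\|\sigma^if\|_d<\|f\|_d$ for $i\ge1$, and
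$$G-G(0)=-\sum_{i\ge0}\sigma^if\approx_d-f.$$
The reduction of $f$ has no constant term, so its degree is unchanged when a constant is added. Hence:
\begin{itemize}
\item[(a)] $n_d(G-G(Y_d))=n_d(f)$.
\item[(b)] If $G(Y_0)=f(Y_0)=0$, then $G\approx_0-f$, so $\rho(G)=\rho(f)$.
\item[(c)] If $f$ is a series in $Y^N$, then so is $G$.
\end{itemize}

\subsubsection{}
For an index $s$ with even entries, define $G_s\in\HH$ by $G_\emptyset=1$ and
$$\sigma G_s-G_s=\Delta_{s_1}G_{(s_2,\dots,s_r)},\qquad G_s(Y_0)=0.$$
It is a series in $Y^q$, with $G_s(Y_d)=S_{<d}(s)$ and $G_{(a)}=E_a$.

\subsection{The function $E_a$ near $Y_d$}

\subsubsection{}
Let $d\ge0$, and let $g_d(a,j)$ be the coefficient of $z^{a-1}$ in $\epsilon_d(z)^{j-1}$. Apply \eqref{eq:Lagrange} to $\varphi=\epsilon_d\circ\lambda$ and substitute $\epsilon_d(z)$ for $z$. This gives
\begin{equation}\label{eq:expand}
E_a-E_a(Y_d)=\sum_{j>0}g_d(a,j)\,\langle\epsilon_d\circ\lambda\rangle_j.
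\end{equation}
For $k\ge1$, the coefficient of $x^{q^k}$ in $\epsilon_d\circ\lambda$ is a series in $Y^{q^k}$ vanishing at $Y_d$, so it vanishes there to order at least $q^k$. Hence $\langle\epsilon_d\circ\lambda\rangle_j$ vanishes to order greater than $j$. Since $\deg\epsilon_d=q^d$, only terms with $j\ge a/q^d$ occur. Therefore
\begin{equation}\label{eq:flat}
o_d(E_a-E_a(Y_d))>a\qquad(d\ge0).
\end{equation}

\subsubsection{}
Put
$$\bar E_a(y)=\Bigl\langle x+\sum_{k\ge1}\bigl((1-y)x\bigr)^{q^k}\Bigr\rangle_a\in\FF_p[y],\qquad \nu(a)=\deg\bar E_a.$$
Then $\bar E_a(1)=0$ and $\bar E_a(0)=E_a(Y_1)=1$. As $\epsilon_1=z-z^q$, for even $j$ with $0<j\le a$ we have
$$g_1(a,j)=\pm\binom{j-1}{(a-j)/(q-1)}\in\FF_p.$$
Let $\gamma(a)\le a$ be the least such $j$ with $g_1(a,j)\ne0$, and put $\mu(a)=\nu(\gamma(a))$.

\subsubsection{}
Since $\beta_k(Y_1)=1$, we can write
$$\beta_k=\Bigl(\frac{\Theta(Y)}{\Theta(Y_1)}\Bigr)^{q^k}\frac{\Theta(Y_{k+1})}{\Theta(Y^{q^k})}.$$
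Put $Y=Y_1y$. The first factor is $\approx_11$, and it is the same for $\beta_k$ and $\beta_{k-1}^q$. The second factor is $1-t^{1-q^{k+1}}(1-y)^{q^k}$ up to smaller terms. So for $k\ge1$
$$\beta_k-\beta_{k-1}^q\approx_1t^{-q(q^k-1)}(1-y)^{q^k}.$$
These are the coefficients of $\epsilon_1\circ\lambda$. By isobarity $\langle\epsilon_1\circ\lambda\rangle_j\approx_1t^{-qj}\bar E_j(y)$ for even $j$. Thus one term dominates in \eqref{eq:expand}:
$$E_a-1\approx_1g_1(a,\gamma(a))\,t^{-q\gamma(a)}\bar E_{\gamma(a)}(y).$$
Using \ref{sss:tele}(a), and evaluating at $Y_2$, we get
\begin{equation}\label{eq:one}
E_a\approx_11,\qquad n_1(\Delta_a)=\mu(a),\qquad |S_1(a)|=|t|^{-q\gamma(a)}.
\end{equation}

Now put $Y=Y_0y$. For $k\ge1$, $\beta_k$ reduces to $(1-y)^{q^k}$. So $E_a$ reduces to $\bar E_a$, and $\Delta_a$ reduces to $1-\bar E_a$. Hence
\begin{equation}\label{eq:zero}
\rho(E_a)\le\nu(a),\qquad \rho(\Delta_a)=0.
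\end{equation}

\subsection{Digit estimates}

\begin{Lemma}\label{lem:digits}
Let $P$ and $N$ be powers of $p$.
\begin{itemize}
\item[(a)] $\nu(a)\le qa/(q-1)$.
\item[(b)] If $a<(q-1)P$, then $\nu(a)\le(q-1)P$. If $a<P$, then $\nu(a)\le P$.
\item[(c)] If $(q-1)P\le a<(q-1)pP$, then $\mu(a)\le qP$.
\item[(d)] If $a<N$ and $\mu(a)>(q-1)N/q$, then $a=N(1-q^{-n})$ for some $n\ge1$, and $E_a$ is a series in $Y^N$.
\end{itemize}
The bounds \textup{(a)} and \textup{(b)} also hold for $\mu(a)$.
\end{Lemma}

\begin{proof}
The binomial expansion gives
$$\bar E_a=\sum_{0\le i\le a/(q-1)}\binom{-a}{i}c_i\,(1-y)^{a+i},\qquad c_i\in\FF_p.$$
This proves (a). If $a<(q-1)P$, then $i<P$. By Lucas' theorem a nonzero term then has $a+i\le P\lceil a/P\rceil$, which proves (b). The last assertion follows from $\gamma(a)\le a$.

For (c), take $j=(q-1)P$ and $i=a/(q-1)-P$. Then $0\le i\le(p-1)P-1$ and $j-1\equiv(p-1)P-1\pmod{pP}$. So $\binom{j-1}{i}\ne0$ in $\FF_p$. Thus $\gamma(a)\le(q-1)P$, and (a) applies.

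In (d) we have $N>a\ge q-1$, so $P=N/q$ is a power of $p$. By (b), $\gamma(a)\ge(q-1)P$. Now
$$S_1(a)=-\sum_{i>0\ \mathrm{even}}\binom{-a}{i}t^{-a-i}.$$
So by \eqref{eq:one}, every even $i>0$ with $\binom{-a}{i}\ne0$ satisfies $a+i\ge(q-1)N$.

The base $p$ digits of $-a$ are those of $c=N-a$ below the position of $N$, and equal $p-1$ from there on. Suppose that $c$ is not a power of $p$, and let $c'<c$ be the largest power of $p$ dividing $c$. Choose $0\le u\le q-2$ so that $i=c'+uN$ is even. Then $\binom{-a}{i}\ne0$ and $a+i<(q-1)N$, a contradiction. So $c$ is a power of $p$. As $c\equiv N\pmod{q-1}$, we get $N/c=q^n$, and $E_a=\beta_n^c$.
\end{proof}

\subsection{Zeros of the derivative}

\begin{Lemma}\label{lem:derivative}
Let $P$ be a power of $p$, and let $b=(q^2-q+1)P-\delta$ with $0<\delta<P$. Suppose $\sigma G-G=WE_b$ in $\HH$, where $W$ is a series in $Y^{qP}$ with $W(Y_0)\ne0$. If $\rho(E_b)$ and $\ord_{Y_0}G$ are both at least $q^2P-\delta$, then $P/\delta$ is a power of $q$.
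\end{Lemma}

\begin{proof}
Let $N\le qP$ be the largest power of $p$ such that $E_b$ is a series in $Z=Y^N$. We count zeros in the variable $Z$, and put $Z_d=Y_d^N$. Write
$$u=P/N,\qquad \delta/N=i+\eta,\qquad i\in\ZZ,\quad 0\le\eta<1.$$
Note that $qu$ is a power of $p$. Let $\eta=\sum_{j\ge1}\eta_jq^{-j}$ be the finite base $q$ expansion, and put $\kappa=\sum\eta_j$. Fix $m$ with $q^m\ge pN$. From $\{q^j\eta\}=q\{q^{j-1}\eta\}-\eta_j$, where braces denote the fractional part, we get
$$\sum_{j=1}^{m-1}\{q^j\eta\}=\frac{\kappa-q\eta}{q-1}.$$

Since $E_b\in V_b$, the quotient $\phi=E_b/\Theta(Y^{q^m})^b$ is a polynomial in $Z$. Its degree is at most $D=bq^m/((q-1)N)$, which is a multiple of $p$. We have
\begin{equation}\label{eq:budget}
D-\sum_{j=1}^{m-1}\frac{bq^j}{N}=\frac{qb}{(q-1)N}=q^2u+\frac{q(u-i-\eta)}{q-1}.
\end{equation}
For $1\le j<m$, the order of $\phi$ at $Z_{-j}$ is at least
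$$k_j=\lceil bq^j/N\rceil=bq^j/N+\{q^j\eta\}.$$
The hypothesis on $\rho(E_b)$ gives at least $q^2u-i$ further zeros. Comparing with \eqref{eq:budget} yields
\begin{equation}\label{eq:kappa}
\kappa\le qu-i.
\end{equation}
If $N=qP$, then $i=0$, $\eta>0$ and $\kappa\le1$. So $\eta=\delta/(qP)$ is a power of $1/q$, as required.

Suppose $N<qP$. Then $p$ divides $qu$. Let a prime denote $d/dZ$. We have $E_b'=\Theta(Y^{q^m})^b\phi'\ne0$, and $\deg\phi'\le D-2$ because $p$ divides $D$. If a function has order at least $k$ at a point, then its derivative has order at least $k-1$, and at least $k$ when $p$ divides $k$. We apply this at three kinds of points.

At $Z_{-j}$ we have $k_j\equiv-\eta_j\pmod p$. So $\phi'$ has order at least $k_j-\eta_j$.

At $Z_0$, note that $G$ is a series in $Z$ by \ref{sss:tele}(c), and that $\sigma G$ and $W$ are series in $Z^p$. So $-G'=WE_b'$. As $G$ has order at least $q^2u-i$, the order of $\phi'$ is at least $q^2u-2i$.

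At $Z_d$ with $d\ge1$, use \eqref{eq:flat} and $b/N>(q-1)qu$. The order of $\phi'$ is at least $\lfloor(q-1)qu/q^d\rfloor$. The base $q$ digits of $(q-1)qu$ add up to $q-1$, so these lower bounds add up to $qu-1$.

Adding everything and using \eqref{eq:budget}, we find
$$\frac{\kappa-q\eta}{q-1}-\kappa+(q^2u-2i)+(qu-1)\le q^2u+\frac{q(u-i-\eta)}{q-1}-2.$$
This simplifies to $(q-2)(qu-i-\kappa)+q-1\le0$, contradicting \eqref{eq:kappa}.
\end{proof}

\section{Relations between tails, and the least rank}

\subsection{Lifting relations}

\subsubsection{}\label{sss:ABP}
We use the criterion \cite[Thm.~3.1.1]{ABP}. Let $\Phi$ be as in \ref{ss:motives}, and let $\psi$ be a column over $\TT$ with $\psi^{(-1)}=\Phi\psi$. Then every row $\xi_0$ over $\Kb$ with $\xi_0\psi(t)=0$ is the value at $T=t$ of a row $\xi$ over $\Kb[T]$ with $\xi\psi=0$.

For the next two lemmas, let $(\Phi,\Psi)$ be as in \ref{sss:construction}, and put $z_k=\Psi_{e+1,k}(t)$.

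\begin{Lemma}\label{lem:dim}
Let $\NN\subset\Kb(T)^{e+1}$ be a space of rows stable under $\xi\mapsto\xi^{(-1)}\Phi$. If $\NN$ contains a polynomial row with value $(0,\dots,0,1)$ at $t$, then $\dim\NN\ge\dim_K\sum_kKz_k$.
\end{Lemma}

\begin{proof}
The $\LL$-span of $\NN\Psi$ is stable under twisting. So its reduced echelon basis is fixed by twisting, and has entries in $\FF_q(T)$ \cite[Lemma 3.3.2]{P}. The columns $c$ over $\FF_q(T)$ with $\NN\Psi c=0$ therefore form a space of dimension $e+1-\dim\NN$. Each of them gives a relation $\sum z_kc_k(t)=0$.
\end{proof}

\subsubsection{}
Put $v_j=a_1+\dots+a_j$, and define
$$U_0(d)=1,\qquad U_j(d)=\sum_{0\le i<d}f_j(i)\,U_{j-1}(i+1)\quad(1\le j\le e).$$

\begin{Lemma}\label{lem:rational}
Suppose that $z_2,\dots,z_{e+1}$ are linearly independent over $K$, and that $z_1$ lies in their span. Then for $1\le j\le e$:
\begin{itemize}
\item[(a)] $U_j(d)=h_j(t^{q^d})/\ell_{d-1}^{v_j}$ with $h_j\in K[X]$ and $\deg h_j\le v_j/(q-1)$;
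\item[(b)] $L_{j+1,1}(t)$ lies in the $K$-span of the $L_{j+1,k}(t)$, $k\ge2$.
\end{itemize}
\end{Lemma}

\begin{proof}
Choose a column $c$ over $\FF_q[T]$ with $c_1\ne0$ and $\sum z_kc_k(t)=0$. By \ref{sss:ABP}, Lemma \ref{lem:dim} applies to the space of rows annihilating $\Psi c$. That space thus has dimension at least $e$. So every entry of $\Psi c$ is a $\Kb(T)$-multiple of the first entry $c_1\Omega^{w_1}$.

Denote the entries of $Lc$ by $u_0=c_1,u_1,\dots,u_e$. Then $u_j=R_j\,(\Omega^{(-1)})^{v_j}$ with $R_j\in\Kb(T)$, and \eqref{eq:L} becomes
$$(T-t)^{v_j}R_j=R_j^{(1)}+Q_jR_{j-1}^{(1)}.$$
We show by induction that $R_j\in A[T]$. As $u_j$ is entire, $R_j$ can have poles only at the points $t^{q^i}$, $i\ge0$. A pole with $i$ maximal would give the right side a pole at $t^{q^{i+1}}$, where the left side has none. So $R_j$ is a polynomial. Comparing coefficients from the top down shows that they lie in $A$.

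The Gauss norm of $u_j$ is at most $1$, and that of $\Omega^{(-1)}$ is $|t|^{-1/(q-1)}$. So $\deg_tR_j\le v_j/(q-1)$. For $j\ge1$ we have
$$u_j^{(d)}(t)=R_j^{(d)}(t)/(\pp\ell_{d-1})^{v_j}.$$
In particular $u_j(t)=0$, which is (b). With this initial value, the twists of \eqref{eq:L} give $u_j^{(d)}(t)=(-1)^jc_1(t)\pp^{-v_j}U_j(d)$. This proves (a).
\end{proof}

\subsection{Dependent indices}
For an index $s$ of depth $r\ge1$ put
$$z_j(s)=\zeta(s_j,\dots,s_r)/\pp^{s_j+\dots+s_r}\qquad(1\le j\le r+1).$$
Call $s$ \emph{dependent} if $z_1(s)$ lies in the $K$-span of $z_2(s),\dots,z_{r+1}(s)$. Since $z_{r+1}(s)=1$, Eulerian indices are dependent.

\begin{Proposition}\label{prop:tails}
If $s$ is dependent, then $s\in\EE$ and $G_s\in V_{w(s)}$.
\end{Proposition}

The proof is by induction on $r$, and occupies the rest of this subsection.

\subsubsection{Reduction to a functional equation}\label{sss:reduction}
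Put $w=w(s)$. Let $e\ge1$ be least such that $s'=(s_{e+1},\dots,s_r)$ is empty or dependent. By induction $s'$ is empty or lies in $\EE$. So $z_j(s)\in K$ for $j>e$, and by \ref{ss:admissible} the sequences
\begin{equation}\label{eq:reduced}
f_j(d)=S_d(s_j)\quad(j<e),\qquad f_e(d)=S_d(s_e)\,S_{<d}(s')
\end{equation}
are admissible. For the motive they define, the last row of $\Psi(t)$ is $z_1(s),\dots,z_e(s),1$, up to factors in $K^\times$. By the minimality of $e$, Lemma \ref{lem:rational} applies.

By \ref{sss:known}(a), $|U_j(d)-1|<1$ for $j<e$ and $d\ge1$, and in the sum for $U_e$ the term $i=r-e$ dominates. So each $U_j(d)$ has a nonzero limit. If $v_j$ were odd, Lemma \ref{lem:rational}(a) would force the limit to be zero, since $\deg\ell_{d-1}=(q^d-q)/(q-1)$. Hence all $v_j$ are even, and so are all entries of $s$.

By \ref{sss:V}, $U_j(d)=F_j(Y_d)$ with $F_0=1$ and $F_j\in V_{v_j}$. Write $F=F_{e-1}$ and $G=F_e\in V_w$. Then
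\begin{align}
\sigma F_j-F_j&=\Delta_{s_j}\,\sigma F_{j-1}\qquad(1\le j<e),\label{eq:F}\\
\sigma G-G&=\sigma F\cdot\Delta_{s_e}\cdot G_{s'}.\label{eq:G}
\end{align}

It suffices to prove that $(s_e,\dots,s_r)\in\EE$. For then this tail is dependent, so $e=1$ and $G=G_s$. If $s'$ is empty there is nothing to prove, so assume it is not.

\subsubsection{A bound for the weight}
For $j<e$ we have $F_j(Y_1)=1$, so \eqref{eq:one} and \eqref{eq:F} give $F_j\approx_11$ by induction. Thus $\sigma F_j$ has no zero in $|Y|\le|Y_0|$. Repeated use of \ref{sss:tele}(b) and \eqref{eq:zero} now gives $\rho(G)=\rho(G_{s'})=\dots=\rho(E_{s_r})$. As $\Theta^w$ divides $G$,
\begin{equation}\label{eq:weight}
w\le\ord_{Y_0}G\le\rho(E_{s_r})\le\nu(s_r).
\end{equation}

\subsubsection{The case where $s'$ has depth at least two}
Here $s'$ is $c$ times an index of one of the types in \ref{sss:list}. In types (C) and (D), parts (a) and (b) of Lemma \ref{lem:digits} respectively give $\nu(s_r)\le w(s')<w$. This contradicts \eqref{eq:weight}.

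In types (A) and (B) we have $w(s')=c(q^{n+k}-1)$. So \eqref{eq:weight} and Lemma \ref{lem:digits}(b) give $w\le cq^{n+k}$, and hence $s_e\le c$. By \eqref{eq:ell} and \eqref{eq:AB},
$$G_{s'}\propto\Bigl(\Theta(Y^{q^n})^{-1}\prod_{j\ge0}\bigl(1-t^{q^{n+k}}Y^{q^{n+j}}\bigr)\Bigr)^c.$$
Thus $o_d(G_{s'})=cq^{n+k}\ge w$ for $0\le d\le k$, and $n_{k+1}(G_{s'})=0$. Starting from $o_0(G)\ge w$, equation \eqref{eq:G} gives $o_d(G)\ge w$ for $0\le d\le k+1$. By \ref{sss:tele}(a), $n_{k+1}(G)=n_{k+1}(\Delta_{s_e})\le\mu(s_e)$. Therefore
$$\mu(s_e)\ge w/q^{k+1}>c(q-1)q^{n-2}.$$

If $s_e<c$, then $\mu(s_e)\le c$, so $n=1$. Lemma \ref{lem:digits}(d) gives $s_e=c(1-q^{-j})$, and $(s_e,s')$ is $c/q^j$ times an index of type (A). If $s_e=c$, then $q=2$ because $s_e$ is even. Now $\mu(s_e)\le2c$, so $n\le2$, and $(s_e,s')$ is $c$ times an index of type (D).

\subsubsection{The case where $s'$ has depth one}
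Put $a=s_{r-1}$ and $b=s_r$. By \eqref{eq:G} and \eqref{eq:flat}, $o_1(G)=o_0(\sigma G)>b$. By \ref{sss:tele}(a) and \eqref{eq:one}, $n_1(G)=\mu(a)$. Hence $b<q\mu(a)$.

Let $P$ be the power of $p$ with $(q-1)P\le a<(q-1)pP$. Lemma \ref{lem:digits}(c) gives $b<q^2P$. By \eqref{eq:weight} and Lemma \ref{lem:digits}(a), (b), we have $w\le qb/(q-1)$ and $w\le q^2P$. The first inequality gives $(q-1)a\le b$, so
$$qa\le a+b\le w\le q^2P.$$
If $b<q(q-1)P$, then Lemma \ref{lem:digits}(b) gives $w\le q(q-1)P\le qa$. So $(a,b)=P(q-1,(q-1)^2)\in\EE$.

Assume from now on that $b\ge q(q-1)P$. Then $\mu(a)>(q-1)P$. Also $a<qP$: equality would force $q=2$, and then $a<2P$ by the choice of $P$. By Lemma \ref{lem:digits}(d), $a=qP(1-q^{-n})$, and $\Delta_a$ is a series in $Y^{qP}$. Write $b=(q^2-q+1)P-\delta$, so that $\delta\le P$. The bound $w\le q^2P$ reads
\begin{equation}\label{eq:delta}
v_{e-1}+P(1-q^{1-n})\le\delta.
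\end{equation}
If $\delta=P$, then $(a,b)$ is $qP/q^n$ times an index of type (A). If $\delta=0$, then $n=1$, and $q=2$ because $b$ is even; so $(a,b)=P(1,3)$. There remains the case $0<\delta<P$.

\subsubsection{}
In this case we first show that $F$ is a series in $Y^P$. We may assume $m=e-1\ge1$. Put $h=\Delta_aE_b$ and $c_i=h(Y_{i+1})$. By \ref{sss:known}(a), $|c_i|\le|c_0|\ne0$, and $c_i\to0$. By \eqref{eq:flat}, and because $\Delta_a$ is a series in $Y^{qP}$, we have $o_1(\sigma^ih-c_i)>b$ for $i\ge0$.

Put $F^*=\sum_{i\ge0}c_i\sigma^iF$. Solving \eqref{eq:G} as in \ref{sss:tele} gives
$$G+\sigma F^*-G(0)=-\sum_{i\ge0}\sigma^{i+1}F\cdot(\sigma^ih-c_i).$$
Since $o_1(G)>b$, it follows that $o_2(F^*-G(0))>b$. On the other hand $F^*-F^*(0)\approx_2c_0(F-F(0))$. As in \ref{sss:tele}(a), using \eqref{eq:F}, we get
$$n_2(F^*-F^*(Y_2))=n_2(\Delta_{s_m})\le\mu(s_m).$$
Hence $\mu(s_m)>b/q^2>(q-1)P/q$. By \eqref{eq:delta}, $s_m<P$. So Lemma \ref{lem:digits}(d) shows that $\Delta_{s_m}$ is a series in $Y^P$, and that $s_m\ge P(1-1/q)\ge P/p$.

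By Lemma \ref{lem:rational}(b), the index $(s_1,\dots,s_m)$ is dependent. By induction it lies in $\EE$. For $j<m$, the power $q^{m-j}N_j$ of $p$ in \ref{sss:inspect} exceeds $s_m$, so it is at least $P$. Thus $\sigma^{m-j}\Delta_{s_j}$ is a series in $Y^P$ for every $j\le m$. By \eqref{eq:F} and \ref{sss:tele}(c), so is $\sigma^{m-j}F_j$, by induction on $j$. The case $j=m$ is our assertion.

\subsubsection{}
We have $w\ge a+b\ge q^2P-\delta$. By \eqref{eq:weight}, Lemma \ref{lem:derivative} applies with $W=\sigma F\cdot\Delta_a$. So $\delta=P/q^j$ with $j\ge1$. By \eqref{eq:delta}, either $n=1$ or $(q,n,j)=(2,2,1)$. In the first case $(a,b)$ is $\delta$ times an index of type (B). In the second it is $\delta(3,5)$. This completes the proof of Proposition \ref{prop:tails}.\qed

\subsection{The least rank}

\subsubsection{Construction}
Let $s$ be any index, and let $e$ now be the number of its tails that are not in $\EE$. If $e=0$, then $\zeta(s)\in K^\times\pp^{w(s)}$, and $\pp^{w(s)}$ is the period of the rank one motive $((T-t)^{w(s)},\Omega^{w(s)})$.

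Suppose $e\ge1$. Then $s'=(s_{e+1},\dots,s_r)$ is empty or in $\EE$. By Proposition \ref{prop:tails} and \ref{ss:admissible}, the sequences \eqref{eq:reduced} are admissible, and $Z(f_1,\dots,f_e)=\zeta(s)$. Let $(\Phi,\Psi)$ be the resulting motive of rank $e+1$. By \ref{sss:dual}, a twisted dual has an element of $K^\times\zeta(s)$ in its period matrix.

We note two properties of $\Psi$. The entries of the last row of $\Psi(t)$ are linearly independent over $K$, by Proposition \ref{prop:tails}. The entries of the first column $\psi$ of $\Psi$ are linearly independent over $\Kb(T)$. Indeed their values at $t$ are linearly independent over $\Kb$, by \eqref{eq:Psi} and \ref{sss:known}(b).

\subsubsection{Lower bound}
Let $M=(\Phi_M,\Psi_M)$ be any $t$-motive, of rank $n$. Suppose that for some $i\in\ZZ$ the number $\pp^i\zeta(s)$ lies in the $\Kb$-span of the entries of $\Psi_M(t)$, or in that of the entries of $\Psi_M(t)^{-1}$. We pass to a twisted dual if necessary, and tensor with a power of the Carlitz motive. We may then assume that $(\Omega^k\psi_{e+1})(t)$ lies in the span of the entries of $\Psi_M(t)$, for some $k\ge0$.

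Let $\mathcal{C}\subset\LL$ be the $\Kb(T)$-span of the entries of $\Psi_M$, and let $\NN=\{\xi:\ \Omega^k\xi\psi\in\mathcal{C}\}$. Apply \ref{sss:ABP} to the column obtained by stacking $\Omega^k\psi$ and the columns of $\Psi_M$. It shows that $\NN$ satisfies the hypothesis of Lemma \ref{lem:dim}. So $\dim\NN=e+1$, that is, every $\Omega^k\psi_j$ lies in $\mathcal{C}$.

Regard $\mathcal{C}$ as a difference module over $\Kb(T)$ under $x\mapsto x^{(-1)}$. It is the sum of the spans of the individual columns of $\Psi_M$. Each of these is a quotient of the $n$-dimensional module defined by $\Phi_M$. So $\mathcal{C}$ has at most $n$ isomorphism classes of composition factors.

On the other hand, the spans of $\Omega^k\psi_1,\dots,\Omega^k\psi_j$, for $1\le j\le e+1$, form a strictly increasing chain of submodules of $\mathcal{C}$. The $j$-th quotient has dimension one, with multiplier $(T-t)^{k+w_j}$. These quotients are pairwise non-isomorphic, because $g^{(-1)}/g$ has degree zero for $g\in\Kb(T)^\times$. Hence $n\ge e+1$, and we have reached our second result.

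\begin{Theorem}\label{thm:rank}
Let $s=(s_1,\dots,s_r)$ be any index, and let $e$ be the number of tails $(s_j,\dots,s_r)$ that are not in the list $\EE$ of \ref{sss:list}.
\begin{itemize}
\item[(a)] There is a mixed Carlitz-Tate $t$-motive over $A$ of rank $e+1$ whose period matrix has an entry in $K^\times\zeta(s)$.
\item[(b)] Suppose that, for some $i\in\ZZ$, the number $\pp^i\zeta(s)$ is a $\Kb$-linear combination of the entries of the period matrix of a $t$-motive of rank $n$, or of the entries of its inverse. Then $n\ge e+1$.
\end{itemize}
In particular, the least rank is $r+1$ if and only if $q-1$ does not divide $s_r$.
\end{Theorem}

\subsubsection{Remarks}
(i) For $q=3$, the values $\zeta(2,6,18)$, $\zeta(1,2,6)$, $\zeta(2,2,2)$ and $\zeta(2,2,1)$ of depth three have least ranks $1$, $2$, $3$ and $4$. The last of them nevertheless lies in $\PP_3$, by (E). So the two theorems measure different things.

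(ii) By Proposition \ref{prop:tails}, $e$ is also the number of non-Eulerian tails of $s$, in agreement with the predictions of \cite{LRT, CPY}. Knowing which tails are Eulerian would not by itself give the lower bound, which requires that the other tails and $1$ be linearly independent after normalization.

(iii) We have not determined the least rank of the degenerate values, for which \ref{sss:degenerate} gives only an upper bound. Nor have we found the least $n$ with $\zeta(s)\in\PP_n$ in those cases where Theorem \ref{thm:relations} shows that $n\le r$.

\end{document}
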